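\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\cMbar}{\overline{\mathcal{M}}}
\newcommand{\Mquad}{\Mbar_{\mathrm{quad}}}
\newcommand{\Mrel}{\Mbar_{\mathrm{rel}}}
\newcommand{\Mtri}{\Mbar_{\mathrm{tri}}}
\newcommand{\GIT}{/\!\!/}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
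\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\Ar}{Ar}

\title{Sklyanin potentials and compact moduli
of noncommutative projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Abdelgadir, Okawa and Ueda
which compares three compact moduli schemes of noncommutative
projective planes with $\bP(6,9,12)$ and $\Mbar_{1,2}$.
Graded Lie algebras and the classification of orbits are replaced by
the eigenvalues of one $9 \times 9$ matrix and the equality
$6 \cdot 9 \cdot 12 = 3 \cdot 216$.
The argument works in every characteristic other than 3.
It also shows that in characteristic 2 the plane $\bP(6,9,12)$
has to be replaced by $\bP(3,9,24)$.
\end{abstract}

\section{Introduction}

Let $V_0$, $V_1$, $V_2$ be 3-dimensional vector spaces over an
algebraically closed field $\bk$ with $\ch \bk \ne 3$, and put
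\[
 T = V_0 \otimes V_1 \otimes V_2, \qquad
 G = \SL(V_0) \times \SL(V_1) \times \SL(V_2).
\]
A general noncommutative projective plane can be recorded in three
ways \cite{ATV,BP}.
The first is a \emph{quadruple} $(V_0,V_1,V_2,\bk t)$,
where $t \in T$ is called the \emph{potential}.
The second is the space of \emph{relations},
which is the image of $t \colon V_2^* \to V_0 \otimes V_1$.
The third is the \emph{triple} $(E,L_0,L_1)$ formed by the genus one
curve $E \subset \bP^2 \times \bP^2$ on which the relations vanish
and the restrictions of $\cO(1,0)$ and $\cO(0,1)$.

Abdelgadir, Okawa and Ueda \cite{AOU} attach a compact moduli scheme
to each description:
\begin{align*}
 \Mquad &= \bP(T)^{\mathrm{ss}} \GIT G = \Proj \bk[T]^G, \\
 \Mrel &= \Gr_3(V_0 \otimes V_1)^{\mathrm{ss}}
   \GIT \SL(V_0) \times \SL(V_1), \\
 \Mtri &= S(3)/G_{216}.
\end{align*}
The elliptic modular surface $S(3)$ is the total space of the Hesse
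pencil, and $G_{216}$ is the Hessian group.
A point $p$ on a smooth fiber $E$ with origin $o$ stands for the triple
$(E,\cO_E(3o),\cO_E(3p))$.
We write $\cMbar_{1,n}$ for the stack of stable $n$-pointed curves of
genus one, $\Mbar_{1,n}$ for its coarse moduli space, and
$\Delta_{0,2} \subset \Mbar_{1,2}$ for the boundary divisor given by
the tautological section of $\Mbar_{1,2} \to \Mbar_{1,1}$.

Our aim is an elementary proof of the main theorem of \cite{AOU}:

\begin{theorem} \label{th:main}
\leavevmode
\begin{enumerate}
\item
If $\ch \bk \ne 2$, then $\Mquad \cong \bP(6,9,12)$.
\item
Passing from potentials to relations induces an isomorphism
$\Mquad \cong \Mrel$.
\item
The correspondence between triples and quadruples extends to a
birational morphism $F \colon \Mtri \to \Mquad$.
Its exceptional locus is a smooth rational curve $D$,
which is mapped to a point.
\item
The assignment
$(E,L_0,L_1) \mapsto (\Pic^0 E, \cO_E, L_1 \otimes L_0^{-1})$
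extends to an isomorphism $\Mtri \cong \Mbar_{1,2}$
taking $D$ to $\Delta_{0,2}$.
If $\ch \bk \ne 2$, then $F$ becomes the weighted blow-up
$\Mbar_{1,2} \to \bP(1,2,3)$ of the point $(1:0:0)$
with weights $(2,3)$.
\end{enumerate}
\end{theorem}

The standing assumption in \cite{AOU} excludes only characteristic 3.
However, both assertions for which we require $\ch \bk \ne 2$
are false in characteristic 2:

\begin{proposition} \label{pr:two}
If $\ch \bk = 2$, then $\Mquad \cong \bP(3,9,24)$,
and this is not isomorphic to $\bP(6,9,12) \cong \bP(1,2,3)$.
\end{proposition}

The proof in \cite{AOU} draws on the invariant theory of Chanler
\cite{Ch} and Vinberg \cite{Vi}, on Ng's analysis of orbits and
stability \cite{Ng}, and on the birational geometry of $\Mbar_{1,2}$
due to Smyth \cite{Sm} and Massarenti \cite{Ms}.
Two other proofs of part 1 in characteristic zero are close to ours.
Briand, Luque, Thibon and Verstraete \cite{BLTV} combine Chanler's
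theorem on the separation of general orbits with Igusa's criterion.
Domokos and Drensky \cite{DD} start from the twelve generators of the
ring of $\SL_3 \times \SL_3$-invariants of triples of matrices.
Vinberg's theory is extended to good characteristic in \cite{Le}.
The invariants are related to two-pointed genus one curves in
\cite{BH,FR}, and the weighted blow-up is studied further in
\cite{FM,In}.

None of these results is used below.
We restrict invariants to the 3-dimensional space of Sklyanin
potentials, on which $G$ visibly induces at least $648$ linear
transformations.
We then write down three invariants which have no common zero there
and whose degrees multiply to $648$.
Galois theory leaves no room for further transformations or further
invariants.
This gives $\Mquad \cong \bP^2/G_{216} \cong \bP(6,9,12)$ in one step,
without our ever deciding when two tensors lie in the same orbit.
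The weighted blow-up then follows from the formula for the
discriminant of a cubic polynomial.
Apart from textbook facts, we quote only the basic geometry of the
Hesse pencil, Aronhold's quartic invariant of a plane cubic,
and Knudsen's description of $\cMbar_{1,2}$ as a universal curve.

Several ingredients are borrowed.
The invariant of degree 9 is Strassen's determinant \cite{St},
and the invariant of degree 12 appears in \cite{BLTV,DD}.
Traces of powers of a matrix are used to evaluate invariants of $T$
in \cite{JHO}.
The polynomials $I_6$, $I_9$, $I_{12}$, $I_{18}$ below and the relation
among them go back to Maschke \cite{Ma}.
Comparing a product of degrees with the order of a group is a standard
device \cite[Section 3.7]{DK}.
The morphism to $\Mbar_{1,2}$ and the computation of its degree
follow \cite{AOU}.

Section \ref{sc:Hesse} fixes notation for the Hesse pencil.
Parts 1 and 2 of Theorem \ref{th:main} are proved in
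Section \ref{sc:quad}, and parts 3 and 4 in Section \ref{sc:tri}.
Appendix \ref{sc:two} supplies the invariants needed in
characteristic 2 and proves Proposition \ref{pr:two}.

\section{The Hesse pencil} \label{sc:Hesse}

We recall some classical facts, for which \cite[Sections 2 and 4]{AD}
is a convenient reference.
Let $\omega$ be a primitive cube root of unity.
Indices of coordinates are read modulo 3.
For $p = (p_0,p_1,p_2)$, put
\[
 s = p_0^3+p_1^3+p_2^3, \qquad
 r = p_0^3p_1^3+p_1^3p_2^3+p_2^3p_0^3, \qquad
 m = p_0p_1p_2.
\]
The \emph{Hesse pencil} consists of the cubics $s = \mu m$
with $\mu \in \bP^1$.
Its nine base points are the flexes of each smooth member,
and we take $o = (0:1:-1)$ as the origin.
The total space $S(3) \subset \bP^2 \times \bP^1$ is the blow-up of
$\bP^2$ at the base points.
The singular members are the four triangles $m = 0$ and
$s = 3\omega^i m$.
The $j$-invariant is the rational function
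\begin{equation} \label{eq:j}
 \frac{\mu^3(\mu^3+216)^3}{(\mu^3-27)^3}
\end{equation}
of degree 12.

The \emph{Hessian group} $G_{216} \subset \PGL_3$ is generated by
\[
 g_1 \colon p \mapsto (p_1,p_2,p_0), \quad
 g_2 = \diag(1,\omega,\omega^2), \quad
 g_3 = (\omega^{ij})_{i,j}, \quad
 g_4 = \diag(1,\omega,\omega).
\]
It is a semidirect product $H \rtimes \SL_2(\bF_3)$.
The subgroup $H = \langle g_1,g_2 \rangle \cong \bF_3^2$ preserves
every member and acts on the smooth ones by 3-torsion translations,
so that it permutes the base points simply transitively.
The subgroup $\SL_2(\bF_3) = \langle g_3,g_4 \rangle$ fixes $o$.
One has
\[
 g_3^*(s,m) = (3s+18m,\ s-3m), \qquad g_4^*(s,m) = (s,\ \omega^2 m).
\]
Hence $G_{216}$ is transitive on the four triangles,
and also on the four cubics whose union is the curve
$s(s^3+216m^3) = 0$.

These facts hold in every characteristic other than 3.
Indeed, \eqref{eq:j} is an identity over $\bZ[1/3]$.
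Conjugation by $g_3$ and $g_4$ sends the basis $(g_1,g_2)$ of $H$ to
$(g_2^{-1},g_1)$ and $(g_1g_2,g_2)$, and so maps
$\langle g_3,g_4 \rangle$ onto $\SL_2(\bF_3)$.
An element of the kernel fixes all the base points and is therefore
trivial.

\section{Moduli of quadruples} \label{sc:quad}

\subsection{Sklyanin potentials}

Identify each $V_a$ with $\bk^3$, with basis $e_0,e_1,e_2$.
The \emph{Sklyanin potential} of $p \in \bk^3$ is
\[
 t_p = \sum_{i+j+l=0} p_{i-j} \, e_i \otimes e_j \otimes e_l
     = \sum_{i,c} p_c \, e_i \otimes e_{i-c} \otimes e_{i+c}.
\]
It is fixed by cyclic permutations of the three factors,
since $i+j+l=0$ implies $i-j = j-l = l-i$.
Let $W$ be the group of those $w \in \GL_3$ for which some $g \in G$
satisfies $g t_p = t_{wp}$ for all $p$.
Evaluation at $t_p$ is a homomorphism of graded rings
\[
 \rho \colon \bk[T]^G \to \bk[p]^W,
 \qquad \text{where } \bk[p] = \bk[p_0,p_1,p_2].
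\]

\begin{lemma} \label{lm:W}
The group $W$ contains the scalar $\omega$,
and its image in $\PGL_3$ contains $G_{216}$.
In particular $|W| \ge 648$,
and equality forces the image to be $G_{216}$.
\end{lemma}

\begin{proof}
The scalar $\omega$ comes from $(\omega,1,1) \in G$.
Every element of $\GL_3^3$ acts on $T$ as a scalar multiple of an
element of $G$, so it suffices to note that
\begin{align*}
 (1 \otimes g_1^{-1} \otimes g_1) t_p &= t_{g_1 p}, &
 (g_2 \otimes g_2^{-1} \otimes 1) t_p &= t_{g_2 p}, \\
 g_3^{\otimes 3} t_p &= 9 \, t_{g_3^{-1} p}, &
 g_4^{\otimes 3} t_p &= t_{g_4^{-1} p}.
\end{align*}
Only the formula for $g_3$ needs a comment.
The coefficient of $e_i \otimes e_j \otimes e_l$ on its left side is
$\sum_{n,c} p_c \, \omega^{n(i+j+l)-c(j-l)}$.
This is $3\sum_c \omega^{-c(i-j)} p_c$ if $i+j+l=0$,
and zero otherwise.
\end{proof}

For $t = \sum t_{ijl} \, e_i \otimes e_j \otimes e_l$,
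let $M_t(x)$ be the matrix $(\sum_i t_{ijl} x_i)_{j,l}$
and put $f_t = \det M_t(x)$.
The map $t \mapsto f_t \in \Sym^3 V_0$ is $G$-equivariant and of
degree 3. One has
\begin{equation} \label{eq:M}
 M_{t_p}(x) =
 \begin{pmatrix}
  p_0x_0 & p_2x_2 & p_1x_1 \\
  p_1x_2 & p_0x_1 & p_2x_0 \\
  p_2x_1 & p_1x_0 & p_0x_2
 \end{pmatrix},
 \qquad
 f_{t_p} = s(p)m(x) - m(p)s(x).
\end{equation}
Thus, if $p \in \bP^2$ is not a base point,
$f_{t_p}$ defines the member $E_p$ of the Hesse pencil through $p$.

\begin{lemma} \label{lm:dim}
The transcendence degree of $\bk[T]^G$ is at most 3.
\end{lemma}

\begin{proof}
Choose $p$ with $E_p$ smooth.
If $g \in G$ fixes $t_p$, then its first component preserves $E_p$,
and so do the other two by cyclic symmetry.
A projective automorphism of $E_p$ is determined by the way it
permutes the nine flexes, so the stabilizer of $t_p$ is finite.
By semicontinuity, a general orbit has dimension $\dim G = 24$.
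Invariants are constant on orbits, and $\dim T = 27$.
\end{proof}

\subsection{Three invariants}

Identify $\Lambda^2 V_a$ with $V_a^*$ by
$e_i \wedge e_{i+1} = e_{i+2}^*$.
For $t \in T$ and $a \in \bZ/3$, define
\[
 K_a(t) \colon V_a^* \otimes V_{a+1} \to
 \Lambda^2 V_{a+1} \otimes V_{a+2} = V_{a+1}^* \otimes V_{a+2},
 \qquad \xi \otimes v \mapsto v \wedge t(\xi),
\]
where $t(\xi) \in V_{a+1} \otimes V_{a+2}$ is the contraction.
These $9 \times 9$ matrices depend linearly and $G$-equivariantly on $t$.
Hence $\det K_0(t)$ is $G$-invariant,
and so is the characteristic polynomial of the endomorphism
\[
 \Phi(t) = K_2(t) K_1(t) K_0(t)
\]
of $V_0^* \otimes V_1$.

\begin{lemma} \label{lm:eigen}
One has $\det K_0(t_p) = \prod_i (p_{i+1}^3 - p_i^3)$.
The nine eigenvalues of $\Phi(t_p)$ are $(p_{i+1} - \zeta p_i)^3$,
where $i \in \bZ/3$ and $\zeta^3 = 1$.
\end{lemma}

\begin{proof}
By cyclic symmetry the three maps $K_a(t_p)$ have the same matrix $K$,
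so that $\Phi(t_p) = K^3$.
In the basis $u_{i,d} = e_i^* \otimes e_{i-d}$,
\[
 K u_{i,d}
 = \sum_c p_c \, (e_{i-d} \wedge e_{i-c}) \otimes e_{i+c}
 = p_{d-1} u_{i-d-1,d} - p_{d+1} u_{i-d+1,d}.
\]
Thus $K$ is the direct sum over $d$ of the $3 \times 3$ blocks
$Z^{d+1}(p_{d-1} - p_{d+1} Z)$,
where $Z$ is the cyclic shift $u_{i,d} \mapsto u_{i-1,d}$.
Both claims follow, since $Z$ has eigenvalues $1,\omega,\omega^2$.
\end{proof}

\begin{proposition} \label{pr:three}
There are three homogeneous elements of $\bk[T]^G$
whose images under $\rho$ have no common zero in $\bP^2$.
Their degrees are $6,9,12$ if $\ch \bk \ne 2$,
and $3,9,24$ if $\ch \bk = 2$.
\end{proposition}

\begin{proof}
Assume $\ch \bk \ne 2$; the other case is treated in
Appendix \ref{sc:two}.
Aronhold's invariant $\Ar$ is an $\SL_3$-invariant of ternary cubics
of degree 4, with coefficients in $\bZ[1/6]$,
whose value on $a\,s(x) + 6b\,m(x)$ is $a^3b - b^4$
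\cite[Section 10.3]{Do}.
The invariants
\[
 \tfrac16 \tr \bigl( \Phi(t)^2 \bigr), \qquad
 \det K_0(t), \qquad
 -6^4 \Ar(f_t)
\]
have degrees 6, 9 and 12.
By Lemma \ref{lm:eigen} and \eqref{eq:M}, their images under $\rho$ are
\begin{align*}
 I_6 &= \tfrac12 \sum_i (p_{i+1}^6 - 20 p_{i+1}^3 p_i^3 + p_i^6)
      = s^2 - 12r, \\
 I_9 &= (p_1^3-p_0^3)(p_2^3-p_1^3)(p_0^3-p_2^3), \\
 I_{12} &= s(s^3+216m^3).
\end{align*}
Suppose that $p$ is a common zero.
The set of common zeros is $G_{216}$-stable by Lemma \ref{lm:W},
and $G_{216}$ is transitive on the four cubics making up $I_{12} = 0$.
So we may assume $s(p) = 0$.
Since $I_9(p) = 0$, the cubes $p_i^3$ are $a,a,-2a$ in some order,
for some $a \in \bk$.
Then $0 = I_6(p) = 36a^2$, and $p = 0$.
\end{proof}

\subsection{The ring of invariants}

\begin{theorem} \label{th:ring}
The map $\rho$ is an isomorphism,
and $\bk[T]^G$ is the polynomial ring on the three invariants of
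Proposition \ref{pr:three}.
The map $p \mapsto t_p$ induces an isomorphism
$\bP^2/G_{216} \cong \Mquad$.
\end{theorem}

\begin{proof}
Let $A \subset \bk[p]^W$ be the subalgebra generated by the images of
the three invariants.
As these have no common zero in $\bP^2$, they form a homogeneous
system of parameters.
So $A$ is a polynomial ring, and $\bk[p]$ is a free $A$-module
whose rank is the product of the degrees,
\[
 6 \cdot 9 \cdot 12 = 3 \cdot 9 \cdot 24 = 648.
\]
The field extension $\bk(p)/\Frac A$ thus has degree $648$,
while $W$ provides at least $648$ automorphisms of it
by Lemma \ref{lm:W}.
Hence it is Galois with group $W$.
In particular $|W| = 648$, and the image of $W$ in $\PGL_3$ is $G_{216}$.

The ring $\bk[p]^W$ lies in $\Frac A$ and is integral over the normal
ring $A$, so it equals $A$.
Therefore $\rho$ is surjective.
It is also injective, because by Lemma \ref{lm:dim} the quotient of the
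domain $\bk[T]^G$ by a non-zero prime ideal has transcendence degree
at most 2.
Finally, $\Proj \bk[p]^W = \bP^2/G_{216}$.
\end{proof}

This proves part 1 of Theorem \ref{th:main}.

\subsection{From quadruples to relations}

Let $T^\circ \subset T$ consist of the tensors which are injective as
maps $V_2^* \to V_0 \otimes V_1$.
Taking the image makes $T^\circ$ a principal $\GL(V_2)$-bundle over
$\Gr_3(V_0 \otimes V_1)$.
Sections of the $n$-th power $\cO(n)$ of the Pl\"ucker bundle are the
$\SL(V_2)$-invariant functions on $T^\circ$ which are homogeneous of
degree $3n$.
They extend to $T$, since $T \setminus T^\circ$ has codimension 7.
As $\omega \in \SL(V_2)$, there are no invariants in other degrees.
Hence
\[
 \bigoplus_{n \ge 0} H^0(\Gr_3(V_0 \otimes V_1), \cO(n))
 = \bk[T]^{\SL(V_2)}.
\]
Taking $\SL(V_0) \times \SL(V_1)$-invariants and then $\Proj$
gives part 2 of Theorem \ref{th:main}.

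\section{Moduli of triples} \label{sc:tri}

The nine exceptional curves of $S(3) \to \bP^2$ are permuted
transitively by $H$.
Let $D \subset \Mtri$ be their common image.

\subsection{From triples to two-pointed curves}

By \cite{Kn}, the stacks $\cMbar_{1,n}$ are smooth and proper,
and $\cMbar_{1,2} \to \cMbar_{1,1}$ is the universal curve,
with the marked point corresponding to $\Delta_{0,2}$.
In particular $\Mbar_{1,2}$ is normal and irreducible.

\begin{proposition} \label{pr:M12}
The assignment $p \mapsto (E_p,o,[3]p)$, where $[3]$ is multiplication
by 3, extends to an isomorphism $\Mtri \cong \Mbar_{1,2}$
taking $D$ to $\Delta_{0,2}$.
In particular $D \cong \Mbar_{1,1} \cong \bP^1$.
\end{proposition}

\begin{proof}
The surface $Y = S(3)/H$ is flat over $\bP^1$.
Since $|H| = 9$ is invertible in $\bk$,
its fibers are the quotients of the Hesse cubics by $H$.
For a smooth cubic $E$, the quotient is $E$ itself, via $[3]$.
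The triangles are conjugate under $G_{216}$,
so it is enough to consider $m = 0$.
Here $g_1$ permutes the sides and the vertices cyclically,
and $g_2$ acts near a vertex $uv = 0$ by
$(u,v) \mapsto (\omega u, \omega^2 v)$,
with ring of invariants $\bk[u^3,v^3]/(u^3v^3)$.
The quotient is therefore an irreducible rational curve with one node.
The exceptional curves avoid the vertices and map to a single section,
which makes $Y$ a family of stable one-pointed curves of genus one.

The classifying morphism $\bP^1 \to \cMbar_{1,1}$ is finite of
degree 24, because \eqref{eq:j} has degree 12
and a general elliptic curve has two automorphisms.
The same is then true of its base change $Y \to \cMbar_{1,2}$.
A general two-pointed curve has no non-trivial automorphisms,
so the composite
\[
 S(3) \to Y \to \Mbar_{1,2}, \qquad p \mapsto (E_p,o,[3]p),
\]
is finite of degree $9 \cdot 24 = 216$.
It maps the exceptional curves onto $\Delta_{0,2}$.
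It is invariant under $H$ by construction,
and under $\SL_2(\bF_3)$ since this group fixes $o$.
Hence it descends to a finite morphism $\Mtri \to \Mbar_{1,2}$
of degree one, which is an isomorphism as the target is normal.
\end{proof}

The identification $E_p \cong \Pic^0 E_p$ sends $[3]p$ to
$\cO(3p-3o) = L_1 \otimes L_0^{-1}$,
so this is the first assertion of part 4 of Theorem \ref{th:main}.

\subsection{From triples to quadruples}

The blow-down $S(3) \to \bP^2$ is $G_{216}$-equivariant.
By Theorem \ref{th:ring} it induces a morphism
\[
 F \colon \Mtri = S(3)/G_{216} \to \bP^2/G_{216} \cong \Mquad,
 \qquad p \mapsto t_p.
\]
It maps $D$ to the class of $o$,
and is an isomorphism over the complement of this point.
The curve $D$ is smooth and rational by Proposition \ref{pr:M12}.
The next lemma, of which \cite{AOU} has a different proof,
identifies $F$ with the natural correspondence
and completes the proof of part 3.

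\begin{lemma}
If $p$ is not a base point and $E_p$ is smooth,
then the triple of $t_p$ is $(E_p,\cO(3o),\cO(3p))$.
\end{lemma}

\begin{proof}
The relations cut out the subscheme
$C = \{ (x,y) \mid y M_{t_p}(x) = 0 \}$ of $\bP^2 \times \bP^2$,
where $y$ is a row vector.
The matrix $M_{t_p}(x)$ has rank exactly two along $E_p$,
since its determinant would be singular at a point of smaller rank.
So the first projection maps $C$ isomorphically onto $E_p$,
and by cyclic symmetry so does the second.
The last two rows of the matrix in \eqref{eq:M} agree at $x = p$,
which means that $(p,o) \in C$.
Since $\cO_{E_p}(1) = \cO(3o)$, the first projection identifies
$\cO_C(1,0)$ with $\cO(3o)$ and $\cO_C(0,1)$ with $\cO(3p)$.
\end{proof}

\subsection{The weighted blow-up}

Assume $\ch \bk \ne 2$.
The square of $I_9$ is the discriminant of $X^3 - sX^2 + rX - m^3$,
that is,
\[
 I_9^2 = s^2r^2 - 4r^3 - 4s^3m^3 + 18srm^3 - 27m^6.
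\]
Substituting $r = (s^2-I_6)/12$ gives
\[
 432 I_9^2 = I_6^3 - 3 I_6 I_{12} + 2 I_{18},
 \qquad \text{where } I_{18} = s^6 - 540 s^3m^3 - 5832 m^6.
\]
The even part of $\bk[I_6,I_9,I_{12}]$ is therefore
$\bk[I_6,I_{12},I_{18}]$.
So $(I_6:I_{12}:I_{18})$ identifies $\Mquad$ with $P = \bP(1,2,3)$.
The chart $I_6 \ne 0$ is an affine plane with coordinates
$\alpha = I_{12}/I_6^2$ and $\beta = I_{18}/I_6^3$.

\begin{proposition}
The morphism $F \colon \Mtri \to P$ is the weighted blow-up of $(1:0:0)$
in which $\alpha$ and $\beta$ have weights 2 and 3.
\end{proposition}

\begin{proof}
This weighted blow-up is the normalization of the blow-up $\Gamma$
of the ideal $(\alpha^3,\beta^2)$.
In other words, $\Gamma \subset P \times \bP^1$ is the closure of the
graph of the rational map $(I_{12}^3 : I_{18}^2)$.

Now $I_{12}^3$ and $I_{18}^2$ are binary forms of degree 12 in $(s,m)$.
They have no common root, for otherwise the finite quotient map
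$q \colon \bP^2 \to P$ would contract a Hesse cubic to $(1:0:0)$.
So they define a finite morphism $h \colon \bP^1 \to \bP^1$.
Since $S(3)$ is the closure of the graph of $(s:m)$,
the product $q \times h$ restricts to a finite surjection
$S(3) \to \Gamma$.
This map is $G_{216}$-invariant,
as it is determined by $q$ on a dense open set.
It descends to a finite morphism $\Mtri \to \Gamma$ over $P$,
which is birational because $F$ is.
As $\Mtri$ is normal, it is the normalization of $\Gamma$.
\end{proof}

Together with Proposition \ref{pr:M12},
this finishes the proof of Theorem \ref{th:main}.

\appendix

\section{Characteristic two} \label{sc:two}

\begin{proof}[Proof of Proposition \ref{pr:three} for $\ch \bk = 2$]
The wedge product is now commutative,
so it defines an equivariant linear map
$\Sym^3 V_0 \to \Lambda^3 V_0 = \bk$.
This map extracts the coefficient of $x_0x_1x_2$.
Applied to $f_t$, it gives an invariant of degree 3,
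whose image under $\rho$ is $s$ by \eqref{eq:M}.
For the other two invariants take $\det K_0(t)$ and
$\tr \Lambda^8 \Phi(t)$, of degrees 9 and 24.

Suppose that the first two vanish at $t_p$ with $p \ne 0$.
Then two of the cubes $p_i^3$ are equal and the third is zero.
By Lemma \ref{lm:eigen}, exactly one eigenvalue of $\Phi(t_p)$ vanishes.
Hence $\tr \Lambda^8 \Phi(t_p)$ is the product of the other eight,
and is non-zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:two}]
Theorem \ref{th:ring} gives $\Mquad \cong \bP(3,9,24) = \bP(1,3,8)$.
The two singular points of this toric surface have local class groups
$\bZ/3$ and $\bZ/8$.
Those of $\bP(1,2,3)$ have local class groups $\bZ/2$ and $\bZ/3$.
\end{proof}

\end{document}
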